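\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\succcurlyeq}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\face}{face}

\title{Completeness and Continuous Representation of\\ Resource Orderings on Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Datta, Ganardi, Kondra and Streltsov (2023) asked how their results on complete sets of resource monotones extend from quantum states to quantum channels. We answer this question. On channels with input dimension $m\ge2$ and output dimension $d\ge 2$, no non-trivial resource theory is totally ordered. If the free set is convex and contains a channel of Kraus rank at most $d(m-1)$, the identity for instance, then no finite family of continuous monotones determines convertibility. We also show that every non-trivial theory with a convex free set, of channels or of states, needs at least $d-1$ continuous monotones. For states this bound is exact, and it sharpens the recent theorem of Ao, de Vicente and Streltsov (2026) that one monotone is not enough when $d\ge3$. The proofs adapt the connectedness method of Galaabaatar, Khan and Uyan\i k (2018).

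\medskip
\noindent\textit{Mathematics Subject} Classification Numbers: 81P45, 52A20, 06A06, 91B08.

\noindent\textit{Running Title:} Resource Orderings on Quantum Channels

\tableofcontents

\section{Introduction}

Galaabaatar, Khan and Uyan\i k (2018), henceforth GKU, carry the program of Eilenberg (1941), Sonnenschein (1965) and Schmeidler (1971) over to mixture sets. They read a relation along mixtures, so that its properties become statements about open and closed subsets of $[0,1]$, and then appeal to connectedness. Most of their results derive completeness and transitivity from continuity. Their Theorem 4 runs the other way: an ordering that is too well behaved forces the underlying set to be an interval. We pursue this second direction for a class of relations that comes from physics.

A resource theory ranks $x$ above $y$ when some permitted operation turns $x$ into $y$; see Chitambar and Gour (2019). One would like to describe this ranking by a short list of numerical quantities, called monotones. Datta, Ganardi, Kondra and Streltsov (2023), henceforth DGKS, study this possibility for quantum states. They prove that no finite list of continuous and faithful monotones suffices if some pure state is free, that one monotone suffices exactly when the ranking is complete, and they describe the complete rankings of a qubit. They close with two open problems. The first is whether complete rankings exist in dimension $d\ge3$. Ao, de Vicente and Streltsov (2026) have recently shown that they do not. The second is how these results extend to theories whose objects are quantum channels. To our knowledge it has remained open, and it is our subject.

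We obtain three results for channels from an $m$-dimensional to a $d$-dimensional system, states being the case $m=1$. First, a free channel of Kraus rank at most $\max\{1,d(m-1)\}$ rules out every finite list of continuous monotones (Theorem \ref{t:rank}). Second, the qubit state space is the only one of these sets that carries a non-trivial complete ranking (Theorem \ref{t:total}). Third, at least $d-1$ continuous monotones are always needed (Theorem \ref{t:count}). The last result is new for states as well, and there it is exact.

The idea of GKU enters twice. Convex sets can themselves be mixed, and along such a mixture completeness covers an interval by two closed sets. They must meet, and a common point gives an exact equation for the free set (Theorem \ref{t:summand}). A finite list of continuous monotones, in turn, yields an Archimedean property near the free set (Theorem \ref{t:arch}). This makes a certain closed family of faces open as well, and connectedness then forces it to contain every face of its kind.

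\section{Notational and Conceptual Preliminaries}

Throughout, $K$ is a compact convex set with at least two points in a finite-dimensional real vector space. The interior and boundary of a convex set are relative to its affine hull, and sums of sets are Minkowski sums. We write $\face(x)$ for the smallest face of $K$ containing $x$; the point $x$ lies in its interior. Every affine map $\Lambda:K\to K$ satisfies
\begin{equation}\label{e:face}
\Lambda(\face(x))\subseteq\face(\Lambda x).
\end{equation}
For a compact convex set $G$ and a linear functional $u$, let $h_G(u)=\max_G u$, and let $G^u$ be the set of maximizers. Recall that $h_{G+G'}=h_G+h_{G'}$ and $(G+G')^u=G^u+G'^u$; see Schneider (2014) for these and the other facts of convexity that we use.

\begin{definition}
A \emph{resource theory} on $K$ is a set $S$ of affine maps $K\to K$, the \emph{free operations}, that contains the identity and is closed under composition. We write $x\pr y$ if $y$ lies in the closure of $\{\Lambda x:\Lambda\in S\}$. The \emph{free set} is $F=\{f\in K: x\pr f\text{ for all }x\in K\}$, and its points are called \emph{free}.
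\end{definition}

Passing to the closure of $S$ does not change $\pr$, so we take $S$ to be compact. Then $x\pr y$ means that $y=\Lambda x$ for some $\Lambda\in S$. The relation is reflexive, transitive and closed, and $F$ is compact and invariant under $S$. We write $\succ$ and $\sim$ for the asymmetric and symmetric parts of $\pr$. The table collects our terms.\footnote{DGKS start from a compact convex set that is preserved by the free operations and whose points can be reached from everywhere. Such a set equals $F$, so their theories are standard in our sense. What we call complete they call totally ordered.}

\begin{center}
\begin{tabular}{ll}
\hline
\emph{complete} & $x\pr y$ or $y\pr x$ for all $x,y\in K$\\
\emph{non-trivial} & $x\succ y$ for some $x,y\in K$\\
\emph{standard} & $F$ is non-empty and convex\\
\hline
\end{tabular}
\end{center}

\begin{definition}
Real functions $R_1,\dots,R_n$ on $K$ \emph{represent} $\pr$ if, for all $x,y\in K$,
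\[
x\pr y\iff R_i(x)\ge R_i(y)\text{ for every }i.
\]
We let $\nu$ be the least number of continuous functions that represent $\pr$, with $\nu=\infty$ if no finite number will do.
\end{definition}

Such a family is a complete set of monotones in physics and a multi-utility representation in economics (Evren and Ok, 2011).

Next we turn to channels. For $m\ge1$ and $d\ge2$, let $\Ch_{m,d}$ be the set of completely positive trace-preserving maps from $m\times m$ to $d\times d$ complex matrices. Thus $\Ch_{1,d}$ is the set of states on $\C^d$. Basis vectors are numbered from $0$. We identify a channel $N$ with its Choi matrix $J=\sum_{i,j}N(\ket i\bra j)\otimes\ket i\bra j$, so that
\[
\Ch_{m,d}=\{J\ge0\text{ on }\C^d\otimes\C^m:\ \tr_1J=I\},
\]
where $\tr_1$ is the partial trace over the first factor. We also identify a $d\times m$ matrix $A$ with the vector $\sum_{b,i}A_{bi}\ket{b,i}$. If $N(\rho)=\sum_kA_k\rho A_k^\dagger$, the range of $J$ is the span of the $A_k$. This is the \emph{Kraus space} of $N$, and its dimension is the \emph{rank} of $N$. The face of $N$ consists of the channels whose Kraus space is contained in that of $N$, and its interior consists of those with the same Kraus space.

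The physical operations on channels are the superchannels of Chiribella, D'Ariano and Perinotti (2008). They are affine maps of $\Ch_{m,d}$, and for $m=1$ they are the channels on $\C^d$. We shall need two published results.

\begin{proposition}[Choi; Lindblad, Koashi--Imoto]\label{p:known}\leavevmode
\begin{enumerate}
\item[(a)] A channel with linearly independent Kraus operators $A_1,\dots,A_r$ is extreme if and only if the $r^2$ matrices $A_l^\dagger A_k$ are linearly independent.
\item[(b)] Let $E$ be a channel on $\C^d$ with $E^2=E$ that fixes a positive definite state. Then there are an orthogonal decomposition $\C^d=\bigoplus_\alpha\C^{k_\alpha}\otimes\C^{l_\alpha}$, with projections $Q_\alpha$ onto the summands, and states $\omega_\alpha$ on $\C^{l_\alpha}$ such that $E(X)=\bigoplus_\alpha\tr_2(Q_\alpha XQ_\alpha)\otimes\omega_\alpha$.
\end{enumerate}
\end{proposition}

Part (a) is from Choi (1975). For (b) see Lindblad (1999), Koashi and Imoto (2002), or Wolf (2012, Chapter 6). We close the section with two facts that are known in substance, the first from DGKS and the second from Ruskai (2007). Their short proofs are included in Section \ref{s:proofs}.

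\begin{proposition}\label{p:dist}
In a complete theory $F$ is non-empty, and $\pr$ is represented by the distance $D(x)$ from $x$ to $F$ in the norm with unit ball $K-K$. Hence a theory is complete if and only if $\nu\le1$.
\end{proposition}

\begin{proposition}\label{p:ext}
The closure of the set of extreme points of $\Ch_{m,d}$ is the set of channels of rank at most $m$, and it is connected.
\end{proposition}

\section{The Results: Presentation and Discussion}

We give two theorems for arbitrary convex sets and then three for channels. Let
\[
T=\{x\in K:\ \face(x)\cap F=\emptyset\}.
\]
This set contains every extreme point that is not free. The invariance of $F$ and (\ref{e:face}) give the following.

\begin{observation}\label{o:T}
If $x\pr y$ and $y\in T$, then $x\in T$.
\end{observation}

Our first result says that a finite representation keeps $T$ away from $F$.

\begin{theorem}\label{t:arch}
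If $F\ne\emptyset$ and $\nu<\infty$, then the closure of $T$ is disjoint from $F$.
\end{theorem}

\begin{corollary}\label{c:ext}
Suppose that the closure of the set of extreme points of $K$ is connected. In a non-trivial standard theory with $\nu<\infty$, no point of this closure is free.
\end{corollary}

The second result describes what completeness does to the free set. It assumes nothing about that set in advance.

\begin{theorem}\label{t:summand}\leavevmode
\begin{enumerate}
\item[(a)] Every complete theory is standard.
\item[(b)] In a complete theory, let $G$ be minimal among the faces of $K$ that meet $F$, and suppose that $G$ is not a point. Then, for some $\beta\in[\frac12,1)$,
\begin{equation}\label{e:summand}
\beta G=(F\cap G)+(1-\beta)(-G).
\end{equation}
\item[(c)] Conversely, if a non-empty compact convex set $F$ satisfies $\beta K=F+(1-\beta)(-K)$ for some $\beta\in(0,1)$, then $F$ lies in the interior of $K$ and is the free set of a non-trivial complete theory.
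\end{enumerate}
\end{theorem}

Rescaling the equation turns this into a statement about $K$ alone.

\begin{corollary}\label{c:summand}
There is a complete theory on $K$ whose free set lies in the interior of $K$ if and only if $-\varepsilon K$ is a Minkowski summand of $K$ for some $\varepsilon>0$.
\end{corollary}

Equation (\ref{e:summand}) gives $\beta G^u=(F\cap G)^u-(1-\beta)G^{-u}$, and the same with $u$ and $-u$ exchanged. We use it in the following form.

\begin{observation}\label{o:parallel}
If (\ref{e:summand}) holds, then for every linear $u$ the affine hulls of $G^u$ and $G^{-u}$ are translates of one another.
\end{observation}

We now come to channels. The free operations may be any affine maps unless we say otherwise, so every class of superchannels is covered.

\begin{theorem}\label{t:rank}
Consider a non-trivial standard theory on $\Ch_{m,d}$ with $\nu<\infty$, and let $r$ be the least rank of a free channel. Then every $r$-dimensional space of $d\times m$ matrices is the Kraus space of a free channel, and
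\[
r>\max\{1,\ d(m-1)\}.
\]
\end{theorem}

A unitary channel has rank $1$. A channel that discards its input and prepares a pure state has rank $m$, which is at most $\max\{1,d(m-1)\}$.

\begin{corollary}\label{c:identity}
A non-trivial standard theory in which the identity channel, or the preparation of some pure state, is free cannot be represented by finitely many continuous monotones.
\end{corollary}

Example \ref{x:finite} shows that some hypothesis on the free set is needed here. None is needed to exclude a single monotone.

\begin{theorem}\label{t:total}
There is a non-trivial complete theory on $\Ch_{m,d}$ if and only if $m=1$ and $d=2$.
\end{theorem}

The last theorem counts the monotones.

\begin{theorem}\label{t:count}
Consider a non-trivial standard theory on $\Ch_{m,d}$. If $m=1$, suppose that the free operations are channels. Then $\nu\ge d-1$.
\end{theorem}

Together with Examples \ref{x:purity} and \ref{x:two}, the last two theorems give exact answers.

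\begin{corollary}\label{c:exact}
Among the non-trivial standard theories of states on $\C^d$ whose operations are channels, the least value of $\nu$ is $d-1$. If continuity is not required, the least number of functions that represent some non-trivial theory on $\Ch_{m,d}$ is $2$, except that it is $1$ for qubit states.
\end{corollary}

\section{Implications for the Antecedent Literature}

We begin with the problem of DGKS. Their results for states concern finite families of monotones, single monotones, and the classification of complete rankings. The channel versions are Theorem \ref{t:rank}, Proposition \ref{p:dist} and Theorem \ref{t:total}. Corollary \ref{c:identity} applies to the usual convex theories of dynamical entanglement and coherence, where local or incoherent unitaries are free. It also applies to those of communication and quantum memory, where preparations are free. Infinite complete families remain available; see Takagi and Regula (2019).

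Theorem \ref{t:rank} also says something new about states. DGKS exclude a free state of rank one. The theorem shows that if the least rank of a free state is $r$, then every $r$-dimensional subspace must support a free state. For instance, $\nu=\infty$ whenever the only free state is singular. Our proof of Theorem \ref{t:arch} is a modification of theirs, and Observation \ref{o:T} is a form of the no-purification principle of Fang and Liu (2020) and Regula, Bu, Takagi and Liu (2020).

The closest recent work is that of Ao, de Vicente and Streltsov (2026). For $m=1$, under the standard assumptions on a quantum resource theory, Theorem \ref{t:total} is their theorem. They also contrast it with classical systems, and their Lemma 1 restricts a complete theory to a subspace, as we restrict one to a face. In our notation their conclusion is that $\nu\ge2$ for states with $d\ge3$. Theorem \ref{t:count} replaces $2$ by the optimal $d-1$, and Theorem \ref{t:total} settles every $m\ge2$.

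GKU sort the assumptions of a theorem into those that are redundant and those that are hidden in the others, and the distinction is useful here. Faithfulness of the monotones is redundant in the theorem of DGKS, and complete positivity of the operations is redundant in the exclusion of complete rankings. Convexity of the free set is hidden in completeness, by Theorem \ref{t:summand}(a).

\begin{remark}
The lower bounds on the number of monotones that we know of concern particular theories. Gour (2005) treats entanglement, and Hack, Braun and Gottwald (2022) treat strictly monotone functions for majorization. Wolfe et al.\ (2020) treat Bell nonclassicality by finding the dimension of a family of inequivalent resources. We use that idea for Theorem \ref{t:count}, where the difficulty is to find such a family without knowing the theory. The two families of sets compared in the proof of Theorem \ref{t:summand}(b) are sublevel sets of the resource weight (Lewenstein and Sanpera, 1998) and of the generalized robustness (Steiner, 2003).
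\end{remark}

\begin{remark}
For $m\ge2$ we do not determine the least value of $\nu$. We show that it is finite and at least $\max\{2,d-1\}$. Nor do we claim that the rank threshold in Theorem \ref{t:rank} is optimal. All our systems are finite-dimensional, and catalytic or asymptotic conversions are not considered.
\end{remark}

\section{Proofs of the Results}\label{s:proofs}

The proofs follow the order of the statements. Corollaries \ref{c:summand}--\ref{c:exact} need no further argument.

\begin{proof}[Proof of Proposition \ref{p:dist}]
The sets $\{y:x\pr y\}$ are compact, non-empty and nested, so their intersection $F$ is non-empty. The linear part of a free operation maps $K-K$ into itself, and $F$ is invariant. Hence $x\pr y$ implies $D(x)\ge D(y)$. By completeness, $D(x)>D(y)$ implies $x\pr y$. Now let $D(x)=D(y)$. If this value is $0$, then $y\in F$ and $x\pr y$. Otherwise, moving $y$ towards a nearest free point gives $y_k\to y$ with $D(y_k)<D(x)$. Then $x\pr y_k$, and $x\pr y$ by closedness. Finally, a relation represented by one function is complete.
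\end{proof}

Call a tuple of $d\times m$ matrices $A_k$, and also its span, \emph{regular} if the products $A_l^\dagger A_k$ span all $m\times m$ matrices. A tuple that contains a regular tuple is regular. For $m$-tuples, regularity is the non-vanishing of a determinant that is polynomial in the real and imaginary parts of the entries. It holds for $A_k=\ket0\bra k$, and therefore on an open dense set. If $X=\sum_kA_k^\dagger A_k$ is invertible, we \emph{normalize} the tuple by replacing each $A_k$ with $A_kX^{-1/2}$. This gives the Kraus operators of a channel, and it preserves linear independence and regularity.

\begin{proof}[Proof of Proposition \ref{p:ext}]
The $m$-tuples with $X$ invertible are those whose stacked $md\times m$ matrix has rank $m$. They form the complement of a proper complex algebraic set, which is connected. Normalization maps this set continuously onto the channels of rank at most $m$. By Proposition \ref{p:known}(a), every extreme channel has rank at most $m$, and the regular $m$-tuples, which are dense, give extreme channels.
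\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arch}]
Let $R_1,\dots,R_n$ be continuous and represent $\pr$. Each $R_i$ attains its minimum at every free point, and we take that minimum to be $0$. Suppose that $y_k\in T$ and $y_k\to f\in F$. After passing to a subsequence, the set $I=\{i:R_i(y_k)>0\}$ does not depend on $k$. Choose $x$ in the interior of $K$ so close to $y_1$ that $R_i(x)>0$ for all $i\in I$. Since $R_i(y_k)\to0$, we have $x\pr y_k$ for large $k$. Observation \ref{o:T} gives $x\in T$. But $\face(x)=K$ meets $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ext}]
The closure in question is the union of the closure of the free extreme points, which lies in $F$, and the closure of the other extreme points, which misses $F$ by Theorem \ref{t:arch}. The second set is non-empty because $F$ is convex and $F\ne K$. By connectedness the first is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:summand}]
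\textbf{(a)} By Proposition \ref{p:dist}, $F\neq\emptyset$ and $D$ represents $\pr$. The convex hull $C$ of $F$ is compact and invariant, and its extreme points are free. Suppose that $C\ne F$, and let $G$ be a face of $C$ of least dimension that is not contained in $F$. Then $G$ is not a point and its boundary lies in $F$.

Take $x\in G\setminus F$ and let $U$ be its connected component in $G\setminus F$. This set is open in the affine hull of $G$. Moving from $x$ towards the boundary of $G$, we find $y\in U$ with $D(y)=D(x)/2$. Let $\Lambda\in S$ send $x$ to $y$. By (\ref{e:face}), applied to $C$, we have $\Lambda G\subseteq G$.

The map $\Lambda$ is injective on the affine hull of $G$. Otherwise it would send a whole line through $x$ to $y$, and this line meets the boundary of $G$, so that $y$ would be free. The boundary of $\Lambda G$ is therefore the image of the boundary of $G$, and lies in $F$. As $U$ is connected, misses $F$ and contains $y$, we get $U\subseteq\Lambda G$. The preimage of $U$ in $G$ is then connected, misses $F$ and contains $x$, so it lies in $U$. Comparing volumes shows that $\Lambda$ has determinant of modulus at least $1$ on the affine hull of $G$. Hence $\Lambda G=G$, and $\Lambda$ is an isometry of $G$ for the norm with unit ball $G-G$.

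The sequence $\Lambda^kx$ has a convergent subsequence. Since $\Lambda$ is an isometry, $x$ lies in the closure of $\{\Lambda^kx:k\ge1\}$. Thus $y\pr x$, which contradicts $D(y)<D(x)$.

\medskip
\noindent\textbf{(b)} Put $F_G=F\cap G$. This set is convex by (a), and it lies in the interior of $G$ by minimality. Fix $s>0$ so small that
\[
Q=(1+s)F_G-sG
\]
lies in the interior of $G$. For $t\in[0,1)$, the mixture $P_t=(1-t)F_G+tG$ lies there too.

A free operation that sends an interior point of $G$ into $G$ maps $G$ into $G$, by (\ref{e:face}). It then maps each of $F_G$, $Q$ and $P_t$ into itself. Consequently, points $x\in P_t\setminus Q$ and $y\in Q\setminus P_t$ would be incomparable. By completeness the two sets
\[
\{t\in[0,1):P_t\subseteq Q\}\qquad\text{and}\qquad\{t\in[0,1):Q\subseteq P_t\}
\]
cover $[0,1)$. Both are closed in $[0,1)$. The first contains $0$. The second contains every $t$ near $1$, because $Q$ is a compact subset of the interior of $G$. As $[0,1)$ is connected, $P_t=Q$ for some $t$. In terms of support functions,
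\[
t\,h_G=(s+t)\,h_{F_G}+s\,h_{-G}.
\]
This is (\ref{e:summand}) with $\beta=t/(s+t)<1$. Comparing the diameters of the two sides of (\ref{e:summand}) gives $\beta\ge1-\beta$.

\medskip
\noindent\textbf{(c)} We may assume that $K$ is full-dimensional. The hypothesis says that $h_F(u)=\beta\max_Ku+(1-\beta)\min_Ku$, so $F$ lies in the interior of $K$. Let $S$ consist of all affine maps of $K$ into itself that preserve $F$. It contains the constant maps with values in $F$, so its free set is $F$ and the theory is non-trivial.

The sets $K_t=(1-t)F+tK$ increase continuously from $F$ to $K$. Let $x\notin F$, and let $t>0$ be least with $x\in K_t$. It suffices to show that $x\pr y$ for all $y\in K_t$. Put $\lambda=\beta+t(1-\beta)$, so that $h_{K_t}(u)=\lambda\max_Ku+(1-\lambda)\min_Ku$. The point $x$ lies on the boundary of $K_t$. Rescaling a supporting functional at $x$, we obtain an affine $\phi$ with
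\[
\phi(K)=[0,1],\qquad\phi(F)=[1-\beta,\beta],\qquad\phi(x)=\lambda.
\]

Call $(a,b)\in K\times K$ admissible if $\beta a+(1-\beta)b$ and $(1-\beta)a+\beta b$ lie in $F$. For an admissible pair, $z\mapsto\phi(z)a+(1-\phi(z))b$ belongs to $S$ and sends $x$ to $\lambda a+(1-\lambda)b$. The points obtained in this way form a compact convex set. By Straszewicz's theorem it is enough to show that this set contains every exposed point $y$ of $K_t$.

Let $K_t^v=\{y\}$. Since $t>0$, the set $K^v$ is a single point $a$. From $\beta K^v=F^v-(1-\beta)K^{-v}$ we see that $K^{-v}$ is a single point $b$ and that $F^v=\{\beta a+(1-\beta)b\}$. In the same way $F^{-v}=\{\beta b+(1-\beta)a\}$. So $(a,b)$ is admissible, and $y=(1-t)(\beta a+(1-\beta)b)+ta=\lambda a+(1-\lambda)b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
Corollary \ref{c:ext} and Proposition \ref{p:ext} give $r\ge m+1$. Let $\V$ be the set of $r$-dimensional Kraus spaces of free channels, viewed as a subset of the Grassmannian of $r$-dimensional subspaces of $\C^d\otimes\C^m$.

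\begin{claim}\label{cl:clopen}
The set $\V$ is closed, has a regular member, and contains a neighborhood of each of its regular members.
\end{claim}

We first deduce the theorem. By the claim there is a non-empty open set $O$ of linearly independent $r$-tuples whose spans lie in $\V$. Consider the pairs of $r$-tuples $A\in O$ and $B$ such that any $m$ of their $2r$ members form a regular tuple, and such that each hybrid
\[
(B_1,\dots,B_k,A_{k+1},\dots,A_r),\qquad 0\le k\le r,
\]
is linearly independent. These are finitely many open dense conditions, so the tuples $B$ that occur in such pairs are dense.

Two consecutive hybrids share $r-1\ge m$ members, which span a regular space $W$. The $r$-dimensional spaces that contain $W$ are all regular, and they form a complex projective space, which is connected. By the claim, $\V$ meets this projective space in a set that is both open and closed. So if the span of one hybrid is in $\V$, then so is the span of the next. Hence the span of $B$ is in $\V$. Being dense and closed, $\V$ is the whole Grassmannian.

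The matrices that annihilate $\ket0$ form a space of dimension $d(m-1)$, and no subspace of it is the Kraus space of a channel. Therefore $r>d(m-1)$. It remains to prove the claim.

\begin{proof}[Proof of Claim \ref{cl:clopen}]
Let $V_k\in\V$ converge to $V$. A subsequence of the corresponding free channels converges to a free channel with Kraus space inside $V$. Its rank is at least $r$, so $V\in\V$.

By Theorem \ref{t:arch}, $F$ has a neighborhood $\mathcal N$ in $\Ch_{m,d}$ that misses $T$. If a channel in $\mathcal N$ has rank $r$, its face contains a free channel, and the two have the same Kraus space by the minimality of $r$. Thus the Kraus space of every channel of rank $r$ in $\mathcal N$ belongs to $\V$.

Let $A_1,\dots,A_r$ be Kraus operators of a free channel $f$ of rank $r$. Perturb them to a regular tuple and normalize. This gives a channel of rank $r$ in $\mathcal N$, and so a regular member of $\V$.

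Finally, suppose that the span $V$ of the $A_k$ is regular. The linear map $\gamma\mapsto\sum_{k,l}\gamma_{kl}A_l^\dagger A_k$ from Hermitian $r\times r$ to Hermitian $m\times m$ matrices is onto and sends $I$ to $I$. Any $V'$ close to $V$ has a basis $(A'_k)$ close to $(A_k)$. Hence there is a Hermitian $\gamma$ close to $I$ with $\sum_{k,l}\gamma_{kl}A_l'^\dagger A'_k=I$. Then $\rho\mapsto\sum_{k,l}\gamma_{kl}A'_k\rho A_l'^\dagger$ is a channel in $\mathcal N$ with Kraus space $V'$, so $V'\in\V$.
\end{proof}
This completes the proof of Theorem \ref{t:rank}.
\end{proof}

The next two proofs use the same face. Under the hypotheses of Theorem \ref{t:rank}, put $c=md-r$, so that $0\le c\le d-1$, and define
\begin{equation}\label{e:V}
V=\bigoplus_{b=0}^{d-1}\ket b\otimes Y_b,\qquad Y_b=\begin{cases}\C^m&\text{if }b<d-c,\\ \ket0^\perp&\text{if }b\ge d-c.\end{cases}
\end{equation}
Let $G$ be the set of channels with Kraus space inside $V$. These are the channels that send the input $\ket0$ into the first $d-c$ output levels. Since $\dim V=r$, Theorem \ref{t:rank} shows that $F_G=F\cap G$ is non-empty, and each of its members has Kraus space exactly $V$. So $G$ is minimal among the faces that meet $F$. It is not a point, because $r>m$.

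\begin{proof}[Proof of Theorem \ref{t:total}]
Example \ref{x:purity} gives a complete theory on $\Ch_{1,2}$. Conversely, take a non-trivial complete theory on $\Ch_{m,d}$ with $(m,d)\ne(1,2)$. It is standard and has $\nu=1$, by Theorem \ref{t:summand}(a) and Proposition \ref{p:dist}. So $G$ is defined, and it satisfies (\ref{e:summand}).

Let $u(N)=\sum_i\bra0N(\ket i\bra i)\ket0$. The only maximizer of $u$ on $G$ is the channel that always prepares $\ket0$. In each of the following three cases there are two minimizers, contrary to Observation \ref{o:parallel}.
\begin{itemize}
\item Let $m=1$ and $r\ge3$. Take the states $\ket1$ and $\ket2$.
\item Let $m\ge2$ and $d\ge3$. Measure the input in the standard basis. On outcome $0$ prepare $\ket1$ if $d-c\ge2$, and $\ket0$ otherwise. On all other outcomes prepare $\ket1$ for the first minimizer and $\ket2$ for the second.
\item Let $m\ge2$, $d=2$ and $c=1$. Take the two channels with Kraus operators $\ket0\bra0\pm\ket1\bra1$ and $\ket1\bra i$ for $i\ge2$.
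\end{itemize}
Two cases remain.

\emph{The case $m\ge2$, $d=2$, $c=0$.} Here $G=\Ch_{m,2}$. Put $\Phi=\ket{0,0}+\ket{1,1}$ and $v(J)=\bra\Phi J\ket\Phi$. The compression $J'$ of $J$ to the inputs $\ket0,\ket1$ has trace $2$. So $0\le v\le4$, and $v(J)=4$ exactly when $J'=\ket\Phi\bra\Phi$. For a unitary $U$ on $\C^2$, consider the channel with Kraus operators $\sum_{b,i\le1}U_{bi}\ket b\bra i$ and $\ket0\bra i$ for $i\ge2$. It has $v=|\tr U|^2$. The choice $U=I$ attains the maximum, and the Pauli matrices attain the minimum. Thus the linear map $J\mapsto J'$ is constant on $G^v$ but not on $G^{-v}$. This again contradicts Observation \ref{o:parallel}.

\emph{The case $m=1$, $r=2$, $d\ge3$.} By Theorem \ref{t:rank}, $T$ is the set of pure states. Identify $G$ with the Bloch ball, the unit ball of $\mathbb R^3$. By (\ref{e:summand}), $F_G$ is the concentric ball of radius $\gamma=2\beta-1$.

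Choose a state $x\notin F$ of full rank. It cannot be converted into a pure state, by Observation \ref{o:T}, so every pure state has a larger value of $D$. As $G$ is connected and contains both free and pure states, some $y\in G$ has $D(y)=D(x)$. Then $y\sim x$, and $y=\ell e$ for a unit vector $e$ and some $\ell\in(\gamma,1)$.

Let $\Lambda x=y$ and $\Gamma y=x$ with $\Lambda,\Gamma\in S$. By (\ref{e:face}), the range of $\Lambda$ lies in $G$. The affine function $g(\tau)=e\cdot\Lambda\Gamma(\tau e)$ maps $[-1,1]$ into itself, with $g(\ell)=\ell$ and $g(\gamma)\le\gamma$. Its slope is at least $1$, so $g$ is the identity. Hence $\Lambda\Gamma(\pm e)=\pm e$, and the two states $\Gamma(\pm e)$ are pure by Observation \ref{o:T}. But $x=\Gamma y$ is a mixture of them, and so has rank at most $2<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count} for $m\ge2$]
We may assume that $\nu<\infty$, so that $G$ is defined. For $1\le j\le d$, let $V_j$ be the sum of the terms with $b<j$ in (\ref{e:V}). There is a channel $z_j$ with diagonal Choi matrix and Kraus space $V_j$. Put $G_j=\face(z_j)$, so that $G_1\subset\dots\subset G_d=G$. For $j<d$, the function
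\[
\phi_j(J)=\sum_{b\ge j}\sum_i\bra{b,i}J\ket{b,i}
\]
maps $G$ into $[0,m]$ and vanishes exactly on $G_j$. It is positive on $F_G$, because $Y_{d-1}\ne0$.

\begin{claim}\label{cl:flag}
If $\Lambda\in S$ maps $G$ into $G$, and $1\le j<d$, then $\Lambda$ does not map $G_{j+1}$ into $G_j$.
\end{claim}

Grant the claim. By (\ref{e:face}) and compactness there is $\kappa>0$ such that $\phi_j(\Lambda z_{j+1})\ge\kappa$ for all such $\Lambda$ and $j$. Fix $L\ge1$ with $2L>\log(2m/\kappa)$. For $t\in[-L,L]^{d-1}$ put
\[
w_{j+1}(t)=e^{t_j-4Lj}\quad(1\le j<d),\qquad w_1(t)=1-\sum_{k\ge2}w_k(t),\qquad x(t)=\sum_{k=1}^dw_k(t)z_k.
\]
All the weights are positive, and $w_{k+1}\le w_k/2$ for $k\ge2$. In particular $x(t)$ lies in the interior of $G$. If $\Lambda x(t)=x(t')$ with $\Lambda\in S$, then $\Lambda$ maps $G$ into $G$, and
\[
\kappa\,w_{j+1}(t)\le\phi_j(x(t'))\le m\sum_{k>j}w_k(t')\le2m\,w_{j+1}(t').
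\]
Hence $x(t)\sim x(t')$ implies $|t_j-t'_j|<2L$ for all $j$.

Suppose that $d-2$ or fewer continuous functions represent $\pr$. By the Borsuk--Ulam theorem they agree at $x(t)$ and $x(-t)$ for some $t$ on the boundary of the cube. Then $x(t)\sim x(-t)$, although $|t_j|=L$ for some $j$. This contradiction shows that $\nu\ge d-1$.

\begin{proof}[Proof of Claim \ref{cl:flag}]
Define
\[
\mu_j=\min\Big\{\max_{F_G}\phi:\ \phi:G\to[0,1]\text{ is affine and }\phi=1\text{ on }G_j\Big\}.
\]
If $\Lambda$ maps $G$ into $G$ and $G_{j+1}$ into $G_j$, composition with $\Lambda$ gives $\mu_{j+1}\le\mu_j$. So it suffices to show that $\mu_j<\mu_{j+1}$. We have $\mu_d=1$, and the function $1-\phi_j/m$ shows that $\mu_j<1$ for $j<d$. This settles $j=d-1$.

Let $j<d-1$, and let $\phi$ attain $\mu_{j+1}<1$. The set $G$ contains a matrix that is positive definite on $V$. By Krein's extension theorem, therefore, $\phi(J)=\tr(AJ)$ and $1-\phi(J)=\tr(BJ)$ for some positive semidefinite operators $A,B$ on $V$. The function $\tr((A+B)J)$ equals $1$ on the affine hull of $G$, which consists of the Hermitian $J$ on $V$ with $\tr_1J=I$. Hence $A+B$ is the compression to $V$ of $I\otimes H$, for some Hermitian $H\ne0$. That is,
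\[
A+B=\bigoplus_b\ket b\bra b\otimes H_b,
\]
where $H_b$ is the compression of $H$ to $Y_b$. In particular $H=H_0\ge0$. Since $\phi(z_{j+1})=1$, the operator $B$ vanishes on $V_{j+1}$.

We show that $H_j\ne0$. Otherwise $j\ge d-c$, and $H$ is a multiple of $\ket0\bra0$. The range of $A+B$ then lies in $V_{d-c}\subseteq V_{j+1}$, and so does that of $B$. This forces $B=0$ and $\phi\equiv1$, contrary to $\mu_{j+1}<1$.

Choose $a\in Y_j$ with $H_ja\ne0$. As $\ket j\otimes a\in V_{j+1}$, the vector
\[
w=A(\ket j\otimes a)=\ket j\otimes H_ja
\]
is non-zero, lies in the range of $A$, and is orthogonal to $V_j$. For small $\varepsilon>0$ we have $\varepsilon\ket w\bra w\le A$. So $\phi(J)-\varepsilon\bra wJ\ket w$ maps $G$ into $[0,1]$ and equals $1$ on $G_j$. It is strictly smaller than $\phi$ on the compact set $F_G$, whose members have range $V$. Thus $\mu_j<\mu_{j+1}$.
\end{proof}
The case $m\ge2$ is proved.
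\end{proof}

For states the face $G$ may be too small for this argument, and we use complete positivity in its place.

\begin{proof}[Proof of Theorem \ref{t:count} for $m=1$]
Assume that $\nu<\infty$. By Theorem \ref{t:rank}, no pure state is free. Put $h(A)=\max_{\sigma\in F}\tr(A\sigma)$. Given an orthonormal basis $e_1,\dots,e_d$, write $P_i=\ket{e_i}\bra{e_i}$.

\begin{claim}\label{cl:basis}
There are an orthonormal basis and $\eta\in(0,1)$ such that $h(P_i+P_l)>h(P_i)+\eta$ whenever $i\ne l$.
\end{claim}

Fix such a basis. Let $U$ be the set of positive probability vectors $p$ such that $p_{i+1}<\eta p_i$ for all $i$, and $p_ip_j\ne p_kp_l$ for any four distinct indices. It is a non-empty open subset of an affine space of dimension $d-1$. Put $\rho_p=\sum_ip_iP_i$.

\begin{claim}\label{cl:rigid}
If $p,q\in U$ and $\rho_p\sim\rho_q$, then $p=q$.
\end{claim}

By Claim \ref{cl:rigid}, $\nu$ continuous functions that represent $\pr$ give a continuous injection of $U$ into $\mathbb R^\nu$. The Borsuk--Ulam theorem then yields $\nu\ge d-1$. We now prove the two claims.

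\begin{proof}[Proof of Claim \ref{cl:basis}]
For $i\ne l$, the bases with $h(P_i+P_l)=h(P_i)$ form a closed set $Z_{il}$. It suffices to show that each $Z_{il}$ has empty interior. Take a basis in $Z_{il}$, and $\sigma\in F$ with $\tr(P_i\sigma)=h(P_i)$. Then $\tr(P_l\sigma)=0$, so $\sigma e_l=0$. As $\sigma$ is not pure, $\tr(P_k\sigma)>0$ for some $k\notin\{i,l\}$. Rotate $e_l$ and $e_k$ in their plane through a small angle $\theta\ne0$. This leaves $P_i$ unchanged and raises $\tr((P_i+P_l)\sigma)$ by $\sin^2\theta\,\tr(P_k\sigma)>0$. The new basis is not in $Z_{il}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:rigid}]
Let $\Lambda\rho_p=\rho_q$ and $\Gamma\rho_q=\rho_p$ with $\Lambda,\Gamma\in S$. The closure of $\{(\Gamma\Lambda)^k:k\ge1\}$ is a compact semigroup, so it contains an idempotent $E$. This channel fixes $\rho_p$, and by compactness $E=\Gamma'\Lambda$ for some $\Gamma'\in S$. Proposition \ref{p:known}(b) gives $\rho_p=\bigoplus_\alpha X_\alpha\otimes\omega_\alpha$. The eigenvalues of $\rho_p$ are simple, so each summand is spanned by the $e_i$ with $i$ in some set $I_\alpha$.

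Suppose that $l_\alpha\ge2$ for some $\alpha$. If also $k_\alpha\ge2$, then four eigenvalues of $X_\alpha\otimes\omega_\alpha$ satisfy $p_ip_j=p_kp_l$, which is excluded. So $k_\alpha=1$, and $\omega_\alpha$ is proportional to $\sum_{j\in I_\alpha}p_jP_j$. Let $i$ be the least element of $I_\alpha$, and $l$ another element. Summing a geometric series gives $\tr(P_i\omega_\alpha)>1-\eta$. Choose $\sigma\in F$ with $\tr(Q_\alpha\sigma)=h(Q_\alpha)$. Then
\[
\tr(P_iE(\sigma))=h(Q_\alpha)\tr(P_i\omega_\alpha)\ge(1-\eta)\,h(P_i+P_l)\ge h(P_i+P_l)-\eta>h(P_i).
\]
This is impossible, since $E(\sigma)\in F$.

Hence $l_\alpha=1$ for all $\alpha$, and $\Gamma'\Lambda P_i=E(P_i)=P_i$ for all $i$. Channels do not increase trace distance, so the $d$ states $\Lambda P_i$ have mutually orthogonal supports. They are therefore pure. Thus $\rho_q=\sum_ip_i\Lambda P_i$ has the eigenvalues $p_i$. Both $p$ and $q$ are decreasing, so $q=p$.
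\end{proof}
This completes the proof of Theorem \ref{t:count}.
\end{proof}

\section{An Appendix of Examples}

The first two examples show that the bounds in Corollary \ref{c:exact} are attained.

\begin{example}\label{x:purity}
Let the free operations on $\Ch_{1,d}$ be the unital channels. Then $F=\{I/d\}$, and $\rho\pr\sigma$ exactly when the spectrum of $\rho$ majorizes that of $\sigma$ (Alberti and Uhlmann, 1982). The sums of the $k$ largest eigenvalues, for $1\le k\le d-1$, are continuous and represent $\pr$. So $\nu=d-1$, and the theory is complete when $d=2$.
\end{example}

\begin{example}\label{x:two}
On any $K$, let $S$ consist of the identity and the constant map with value $f$. Take an injection $\iota:K\to(0,1)$. The functions $\iota$ and $1-\iota$, both redefined to be $0$ at $f$, represent $\pr$. Thus continuity cannot be dropped from Theorems \ref{t:rank} and \ref{t:count}.
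\end{example}

The next two examples show that the geometry of the quantum sets is needed.

\begin{example}
On a simplex of probability vectors, let $S$ consist of the affine maps that preserve the facet $F=\{z:z_1=0\}$. None of them increases $z_1$. The maps $z\mapsto z_1a+(1-z_1)b$, with $a\in K$ and $b\in F$, convert $x$ into any $y$ with $y_1\le x_1$. So the theory is complete and has free extreme points. Connectedness cannot be dropped from Corollary \ref{c:ext}.
\end{example}

\begin{example}
The channels with $m$ classical inputs and a qubit output form a product of $m$ Bloch balls. This set is centrally symmetric, so Theorem \ref{t:summand}(c) applies with $\beta=1/2$ and gives a non-trivial complete theory. Theorem \ref{t:total} shows that this possibility disappears once superpositions of the inputs are allowed.
\end{example}

Finally, every $\Ch_{m,d}$ carries some non-trivial standard theory with $\nu<\infty$.

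\begin{example}\label{x:finite}
Place the origin at a channel of full rank. Choose Euclidean coordinates $z_i$ on the affine hull with $|z|\le1$ on $\Ch_{m,d}$, and choose $\varepsilon\in(0,1)$ so that the ball of radius $\varepsilon$ lies in $\Ch_{m,d}$. Let $S$ consist of the identity and the maps $z\mapsto(u\cdot z)v$ with $|u|\le1$ and $|v|\le\varepsilon$. These are superchannels: each performs a two-outcome test and then supplies the channel $v$ or $-v$. We have $F=\{0\}$. For $z\ne0$ put $s(z)=\log|z|/\log(1/\varepsilon)$. For distinct non-zero $x$ and $y$, the relation $x\pr y$ then means that $s(x)\ge s(y)+1$.

We construct two finite families of functions on the non-zero points, each function being monotone for $\pr$. Let $q$ interpolate linearly the values $0,1,0,1,1$ at $0,\frac12,1,\frac32,2$, and extend it by $q(s+2)=q(s)+1$. Then $q(s')\ge q(s)$ whenever $s'\ge s+1$. The first family consists of the functions $q(s(z)-\theta)$ for $\theta\in\{0,\frac14,\dots,\frac74\}$. Choose $\theta$ so that $s(y)-\theta$ lies in $(\frac14,\frac12]$ modulo $2$. That function is strictly smaller at $x$ than at $y$ if $s(x)<s(y)$, and also if $\frac12<s(x)-s(y)<1$.

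The second family has one member for each coordinate $i$, each sign, and each $\theta\in\{0,\frac14,\frac12,\frac34\}$. Write $s(z)-\theta=k+\tau$ with $k$ an integer and $\tau\in[0,1)$. The member is $k+g$, where $g=(1\pm z_i)/2$ for $\tau\in[\frac18,\frac78]$, and $g$ is interpolated linearly in $\tau$ to the value $0$ at $\tau=0$ and $1$ at $\tau=1$. If $x\ne y$ and $0\le s(x)-s(y)\le\frac12$, some $\theta$ gives both points the same $k$ and values of $\tau$ in $[\frac18,\frac78]$. Some member is then strictly smaller at $x$ than at $y$.

All these functions are continuous and tend to $-\infty$ at the origin. Their exponentials, extended by $0$ at the origin, are continuous and represent $\pr$.
\end{example}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Alberti, P. M. and A. Uhlmann (1982): \emph{Stochasticity and Partial Order}. Berlin: Deutscher Verlag der Wissenschaften.
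\item Ao, J., J. I. de Vicente and A. Streltsov (2026): ``Total ordering of resources: a quantum-classical separation,'' arXiv:2610.08062.
\item Chiribella, G., G. M. D'Ariano and P. Perinotti (2008): ``Transforming quantum operations: quantum supermaps,'' \emph{Europhysics Letters}, 83, 30004.
\item Chitambar, E. and G. Gour (2019): ``Quantum resource theories,'' \emph{Reviews of Modern Physics}, 91, 025001.
\item Choi, M.-D. (1975): ``Completely positive linear maps on complex matrices,'' \emph{Linear Algebra and its Applications}, 10, 285--290.
\item Datta, C., R. Ganardi, T. V. Kondra and A. Streltsov (2023): ``Is there a finite complete set of monotones in any quantum resource theory?'' \emph{Physical Review Letters}, 130, 240204.
\item Eilenberg, S. (1941): ``Ordered topological spaces,'' \emph{American Journal of Mathematics}, 63, 39--45.
\item Evren, \"O. and E. A. Ok (2011): ``On the multi-utility representation of preference relations,'' \emph{Journal of Mathematical Economics}, 47, 554--563.
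\item Fang, K. and Z.-W. Liu (2020): ``No-go theorems for quantum resource purification,'' \emph{Physical Review Letters}, 125, 060405.
\item Galaabaatar, T., M. A. Khan and M. Uyan\i k (2018): ``Completeness and transitivity of preferences on mixture sets,'' arXiv:1810.02454.
\item Gour, G. (2005): ``Infinite number of conditions for local mixed-state manipulations,'' \emph{Physical Review A}, 72, 022323.
\item Hack, P., D. A. Braun and S. Gottwald (2022): ``Majorization requires infinitely many second laws,'' arXiv:2207.11059.
\item Koashi, M. and N. Imoto (2002): ``Operations that do not disturb partially known quantum states,'' \emph{Physical Review A}, 66, 022318.
\item Lewenstein, M. and A. Sanpera (1998): ``Separability and entanglement of composite quantum systems,'' \emph{Physical Review Letters}, 80, 2261--2264.
\item Lindblad, G. (1999): ``A general no-cloning theorem,'' \emph{Letters in Mathematical Physics}, 47, 189--196.
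\item Regula, B., K. Bu, R. Takagi and Z.-W. Liu (2020): ``Benchmarking one-shot distillation in general quantum resource theories,'' \emph{Physical Review A}, 101, 062315.
\item Ruskai, M. B. (2007): ``Some open problems in quantum information theory,'' arXiv:0708.1902.
\item Schmeidler, D. (1971): ``A condition for the completeness of partial preference relations,'' \emph{Econometrica}, 39, 403--404.
\item Schneider, R. (2014): \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press.
\item Sonnenschein, H. (1965): ``The relationship between transitive preference and the structure of the choice space,'' \emph{Econometrica}, 33, 624--634.
\item Steiner, M. (2003): ``Generalized robustness of entanglement,'' \emph{Physical Review A}, 67, 054305.
\item Takagi, R. and B. Regula (2019): ``General resource theories in quantum mechanics and beyond: operational characterization via discrimination tasks,'' \emph{Physical Review X}, 9, 031053.
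\item Wolf, M. M. (2012): \emph{Quantum Channels and Operations: Guided Tour}. Lecture notes.
\item Wolfe, E., D. Schmid, A. B. Sainz, R. Kunjwal and R. W. Spekkens (2020): ``Quantifying Bell: the resource theory of nonclassicality of common-cause boxes,'' \emph{Quantum}, 4, 280.
\end{list}

\end{document}
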